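\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\BK{\mathbb K}
\def\g{\mathfrak g}
\def\wp{\mathfrak p}
\def\HD{\mathit{HD}}
\def\ol{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{A short proof of modularity for a well-poised hypergeometric family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Grove, Long, and Tu showed that eleven well-poised hypergeometric Galois representations of degree four are restrictions of tensor products of modular representations of weights two and three. We give a short proof of their theorem, including the construction of the eigenforms. A change of variables factors the character sum, and each factor is congruent modulo $p$ to a Hecke eigenvalue. Weil's bounds, Chebotarev's theorem, and the linear independence of characters then force equality. No supercongruence, $p$-adic analysis, or machine computation is needed.
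\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Hypergeometric character sums are Frobenius traces of Galois representations, and these representations are expected to be automorphic. In \cite{HMM2}, Allen, Grove, Long, and Tu confirmed this at the argument $-1$ for the well-poised data
\[
\HD_4\left(\frac j{12}\right)=
\left\{\begin{array}{cccc}
\frac j{12}&\frac j{12}&\frac12&\frac12\\[1mm]
1&1&\frac12+\frac j{12}&\frac12+\frac j{12}
\end{array}\right\},\qquad 1\le j\le 11,
\]
and they identified the modular forms. This paper gives a simpler proof of that result, \cite[Theorem 1.4]{HMM2}, and of the result on eigenforms needed to state it, \cite[Theorem 1.2]{HMM2}. The complex and $p$-adic companions \cite[Theorems 1.1 and 1.3]{HMM2} are neither used nor reproved.

We begin with the modular forms. Fix $j$ and put
\[
D=24/\gcd(j,24),\qquad M=\mathrm{lcm}(4,D),\qquad e=24/D.
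\]
With $q=e^{2\pi\sqrt{-1}\,\tau}$ and $\eta$ the Dedekind eta function, let
\[
\lambda=16\frac{\eta(\tau)^8\eta(4\tau)^{16}}{\eta(2\tau)^{24}},\qquad
\Theta=\frac{\eta(2\tau)^{10}}{\eta(\tau)^4\eta(4\tau)^4}.
\]
For $k\in\{2,3\}$ and an integer $0<i<D$ coprime to $D$, let $a=i/D$, let $b$ be the fractional part of $-2a$, and set
\begin{equation}\label{eq:F}
F_{k,i}=(\lambda/16)^a(1-\lambda)^b\,\Theta^k,\qquad
f_{k,i}(\tau)=F_{k,i}(D\tau)=q^i+\cdots.
\end{equation}
Let $W_{3,D}$ be the span of all the $f_{3,i}$, and $W_{2,D}$ the span of the $f_{2,i}$ with $a<1/2$. In the notation of \cite{HMM2}, these generators are $\BK_2(a,a+b)(2D\tau)$ and $\BK_1(a,\frac32-a)(2D\tau)$. We write $a_n(f)$ for the coefficient of $q^n$ in $f$.

\begin{theorem}\label{thm:Hecke}
Let $k\in\{2,3\}$. The space $W_{k,D}$ consists of cusp forms of weight $k$, level $4D^2$, and character $\left(\frac{-4}{\cdot}\right)^k\left(\frac{2}{\cdot}\right)^e$. It contains a normalized eigenform $f_{k,D}^\sharp$ for the Hecke operators $T_l$ at all primes $l\nmid 2D$. For a prime $p\equiv1\pmod M$, the operator $T_p$ acts on all of $W_{k,D}$ as the integer $a_p(f_{k,1})=a_p(f_{k,D}^\sharp)$.
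\end{theorem}

The forms in \cite[Tables 2 and 3]{HMM2} are particular choices of $f_{k,D}^\sharp$, and the main theorem holds for every choice. In its statement $G(M)$ is the absolute Galois group of $\Q(\zeta_M)$. The residue symbol $\iota_\wp$, the Jacobi sum $J$, the hypergeometric sum $H_p$, and the representations of Katz and Deligne are recalled in \S\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.4]{HMM2}}]\label{thm:main}
Let $1\le j\le 11$. For every prime $p\equiv1\pmod M$ and every prime ideal $\wp$ of $\Z[\zeta_M]$ above $p$,
\begin{equation}\label{eq:main}
\Omega_{j,\F_p}\,H_p(\HD_4(j/12);-1;\wp)=a_p(f_{2,D}^\sharp)\,a_p(f_{3,D}^\sharp),
\end{equation}
where $\Omega_{j,\F_p}=J(\iota_\wp(j/12),\iota_\wp(1/2))^2$. Moreover $\rho_{f_{2,D}^\sharp}|_{G(M)}$ is a sum $\chi_{D,1}\oplus\chi_{D,2}$ of two characters, and
\begin{equation}\label{eq:mainrep}
\rho_{\{\HD_4(j/12);-1\}}\simeq
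\bigl(\rho_{f_{2,D}^\sharp}\otimes\rho_{f_{3,D}^\sharp}\bigr)\big|_{G(M)}
\simeq(\chi_{D,1}\oplus\chi_{D,2})\otimes\rho_{f_{3,D}^\sharp}\big|_{G(M)}.
\end{equation}
In particular, this representation extends to $G_\Q$ and is automorphic.
\end{theorem}

\begin{remark}
For $j\ne6$ one has $\Omega_{j,\F_p}=p\,\g(\iota_\wp(j/12))^2/\g(\iota_\wp(j/12+1/2))^2$, which is the expression printed in \cite[Theorem 1.4]{HMM2}. For $j=6$ that quotient of Gauss sums must be replaced by $J(\iota_\wp(1/2),\iota_\wp(1/2))^2=1$. This is the value used in the proof there and in \cite[Proposition 1.5]{HMM2}.
\end{remark}

The case $j=6$ is due to McCarthy and Papanikolas \cite{MP}, who used the Eichler--Selberg trace formula. The proof of the general case in \cite{HMM2} splits the sum by McCarthy's well-poised transformation \cite{McCarthy} and then applies the main theorem of \cite{HMM1}. That theorem rests on formal group laws, the Gross--Koblitz formula, Dwork's unit roots, and supercongruences modulo $p^2$. The modulus $p^2$ enters because a weight three eigenvalue can have size up to $2p$, so its residue modulo $p$ does not determine it. The refinement of the method by Grove, Long, Rosen, and Tu \cite{HMM3} still uses these supercongruences. The eigenforms are given by tables in \cite{HMM2}. Rosen \cite{RosenK2,RosenK1} showed that Hecke operators permute the lines spanned by the $f_{k,i}$, obtaining Hecke stability case by case in weight three and from Fermat Jacobians in weight two.

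Our main simplification is that a congruence modulo $p$ suffices in weight three, provided that all $p$ are treated together. The difference of the two sides, divided by $p$, takes finitely many values, and Lemma~\ref{lem:rigid} shows that it must then vanish. The observation that a trace divisible by $p$ and of size $O(p)$ gives a finite-valued function on a Galois group comes from the work of Serre and Katz on ordinary primes; see \cite[pp.~370--372]{Ogus} and \cite{Sawin}. In addition, an elementary product formula replaces McCarthy's transformation, and one argument gives the Hecke action in both weights.

No result of \cite{HMM1,HMM2,HMM3,McCarthy,RosenK2,RosenK1} is assumed. Beyond textbook facts, the proof of \eqref{eq:main} and \eqref{eq:mainrep} uses only the theorems of Weil, Katz, and Deligne in \S\ref{ss:Galois}, which the original proof also uses. The only numerical input is seven Fourier coefficients, each found by hand.

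Background is collected in \S\ref{sec:prelim}, and Theorem~\ref{thm:Hecke} is proved in \S\ref{sec:Hecke}. We factor the character sum in \S\ref{sec:factor} and identify the factors in \S\ref{sec:proof}.

\section{Notation and background}\label{sec:prelim}

\subsection{Classical theory}
Let $\Gamma=\Gamma_0(4)$. We use the following standard facts; see \cite{BB}. The function $\lambda$ is a Hauptmodul for $\Gamma$, and its values at the three cusps are $0,1,\infty$. The function $\Theta$ is a modular form of weight one on $\Gamma$ with character $\chi_{-4}=\left(\frac{-4}{\cdot}\right)$. Its only zero is at the cusp $\lambda=\infty$ and has order $1/2$. Finally,
\begin{equation}\label{eq:classical}
\begin{gathered}
1-\lambda=\frac{\eta(\tau)^{16}\eta(4\tau)^8}{\eta(2\tau)^{24}},\qquad
h(\lambda):=\frac{\lambda}{16(1-\lambda)^2}=\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}},\\
\Theta=\sum_{n\ge0}\binom{-1/2}{n}^2\lambda^n,\qquad
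q\frac{d\lambda}{dq}=\lambda(1-\lambda)\Theta^2.
\end{gathered}
\end{equation}

We also need Newman's criterion \cite[Theorem 1.64]{Ono} in weight zero. Suppose that integers $r_d$, for $d\mid N$, satisfy $\sum r_d=0$, and that $24$ divides both $\sum d\,r_d$ and $\sum (N/d)\,r_d$. Then $\prod\eta(d\tau)^{r_d}$ transforms under $\Gamma_0(N)$ by the character $\left(\frac{s}{\cdot}\right)$, where $s=\prod d^{r_d}$.

\subsection{Character sums over finite fields}
Throughout, $p\equiv1\pmod M$ is a prime and $\wp$ is a prime ideal of $\Z[\zeta_M]$ above $p$. For $r\in\frac1M\Z$, the character $\iota_\wp(r)$ of $\F_p^\times$ takes values in the $M$th roots of unity and satisfies $\iota_\wp(r)(x)\equiv x^{(p-1)r}\pmod\wp$. All characters vanish at $0$. The quadratic character is $\phi$, and $\phi(-1)=1$. Put
\[
\g(B)=\sum_xB(x)\zeta_p^x,\qquad J(B,C)=\sum_xB(x)C(1-x).
\]
For any $B$ and any nontrivial $C$, the standard evaluations \cite[Chapters 1--2]{BEW} give
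\begin{equation}\label{eq:Jacobi}
J(B,C)=B(-1)J(B,\ol{BC})=\frac{BC(-1)}p\,\g(B)\g(C)\g(\ol{BC}),\qquad
\g(C)\g(\ol C)=C(-1)p.
\end{equation}

Let $\HD=\{\{r_1,\dots,r_n\},\{q_1=1,\dots,q_n\}\}$ have entries in $\frac1M\Z$, and assume that it is primitive: no $r_u-q_v$ is an integer. Write $R_u=\iota_\wp(r_u)$ and $C_u=\iota_\wp(q_u-r_u)$. For $z=\pm1$ define
\begin{equation}\label{eq:P}
\begin{split}
\mathcal P(\HD;z;\wp)&=(-1)^{n-1}\sum_{x_1\cdots x_n=z}\ \prod_{u=1}^nR_u(x_u)C_u(1-x_u)\\
&=\frac{(-1)^{n-1}}{p-1}\sum_{\chi}\chi(z)\prod_{u=1}^nJ(R_u\chi,C_u),
\end{split}
\end{equation}
where $\chi$ runs over the characters of $\F_p^\times$, and
\begin{equation}\label{eq:H}
H_p(\HD;z;\wp)=\mathcal P(\HD;z;\wp)\Big/\prod_{u=1}^n\bigl(-J(R_u,C_u)\bigr).
\end{equation}
By the first equality in \eqref{eq:Jacobi}, $\mathcal P$ is the function $(-1)^{n-1}R_1(-1)\mathbb P$ of \cite[\S2.2]{HMM2}, and $H_p$ agrees with the function defined there.

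\subsection{Galois representations}\label{ss:Galois}
Fix a prime $\ell$ and an embedding $\ol\Q\subset\ol\Q_\ell$. Representations are continuous and over $\ol\Q_\ell$, and $\Frob$ denotes geometric Frobenius. The representations below are specified by their traces, so we take them to be semisimple.

\begin{theorem}[Weil \cite{Weil}]\label{thm:Weil}
Let $r,s\in\frac1M\Z$ with $r,s,r+s\notin\Z$. There is a character of $G(M)$, unramified outside $M\ell$ and attached to a Hecke character, whose value at $\Frob_\wp$ is $-J(\iota_\wp(r),\iota_\wp(s))$ for $p\neq\ell$. This number has absolute value $\sqrt p$.
\end{theorem}

\begin{theorem}[{Katz \cite[Chapter 8]{KatzESDE}, \cite{Katz09}}]\label{thm:Katz}
For $\HD$ and $z$ as above, there is a representation $\rho_{\{\HD;z\}}$ of $G(M)$, unramified outside $M\ell$, such that
\[
\Tr\rho_{\{\HD;z\}}(\Frob_\wp)=\mathcal P(\HD;z;\wp)\qquad(p\ne\ell).
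\]
Its dimension is $n$ if $z=-1$ and $n-1$ if $z=1$. The eigenvalues of $\Frob_\wp$ are algebraic, with all complex absolute values at most $p^{(n-1)/2}$.
\end{theorem}

\begin{theorem}[Deligne \cite{Deligne69,Deligne74}]\label{thm:Deligne}
Let $f$ be a normalized cusp form of weight $k\ge2$, level $N$, and character $\psi$, which is an eigenform for $T_l$ at all primes $l\nmid N$. There is a two-dimensional representation $\rho_f$ of $G_\Q$, unramified outside $N\ell$, in which $\Frob_l$ has trace $a_l(f)$ and determinant $\psi(l)l^{k-1}$ for $l\nmid N\ell$. Moreover $|a_l(f)|\le2l^{(k-1)/2}$.
\end{theorem}

The ideals $\wp$ have density one among the primes of $\Q(\zeta_M)$. By Chebotarev's theorem, a semisimple representation of $G(M)$ that is unramified almost everywhere is therefore determined by its traces at all but finitely many $\Frob_\wp$.

\section{The \texorpdfstring{$\BK$}{K}-functions and the proof of Theorem \ref{thm:Hecke}}\label{sec:Hecke}

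\subsection{One-dimensional spaces of cusp forms}
Let $w=(\eta(2\tau)/\eta(\tau))^e$. Since $w^D=h(\lambda)$, the function $w$ transforms under $\Gamma$ by a character $\nu$ with $\nu^D=1$. We have
\begin{equation}\label{eq:Fw}
F_{k,i}=w^i(1-\lambda)^{2a+b}\,\Theta^k,\qquad
2a+b=\begin{cases}1&\text{if }a<1/2,\\2&\text{if }a>1/2.\end{cases}
\end{equation}
Thus $F_{k,i}$ has integer coefficients and transforms under $\Gamma$ with weight $k$ and character $\chi_{-4}^k\nu^i$. Let $V_{k,i}$ be the space of cusp forms with this transformation law. It depends only on $i$ modulo $D$.

\begin{lemma}\label{lem:dim}
If $k=2$ and $a>1/2$, then $V_{k,i}=0$. Otherwise $V_{k,i}=\C F_{k,i}$.
\end{lemma}

\begin{proof}
The function $F_{k,i}$ has no zero in the upper half-plane. Its orders at the cusps are $a$, $b$, and $k/2-a-b$, and all three are less than $1$. For $F\in V_{k,i}$, the quotient $F/F_{k,i}$ is therefore a modular function on $\Gamma$ without poles, hence a constant. The three orders are positive unless $k=2$ and $a>1/2$, in which case the last is $a-1<0$.
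\end{proof}

\subsection{The Hecke action}
Because $D$ divides $24$, every unit modulo $D$ has square $1$.

\begin{lemma}\label{lem:Hecke}
For $F\in V_{k,i}$, the form $F(D\tau)$ has level $N=4D^2$ and character $\chi_{-4}^k\left(\frac2\cdot\right)^e$. For a prime $l\nmid2D$, its image under $T_l$ is $F'(D\tau)$ for some $F'\in V_{k,li}$.
\end{lemma}

\begin{proof}
Apply Newman's criterion to $w(D\tau)$ at level $N$. The two sums are $24$ and $-48$, and $s=2^e$. Since $ei\equiv e\pmod2$, the first claim follows from \eqref{eq:Fw} and Lemma~\ref{lem:dim}.

Next apply the criterion to $w(l\tau)/w(\tau)^l$ at level $4l$. The sums are $0$ and $2e(l^2-1)$, and $s=2^{e(1-l)}$ is a square. So this function is invariant under $\Gamma_0(4l)$. Equivalently, $w(\tau)/w(\tau/l)^l$ is invariant under $\Gamma\cap\Gamma^0(l)$, where $\Gamma^0(l)$ consists of the matrices with upper right entry divisible by $l$. As $l^2\equiv1\pmod D$, the function $w(\tau/l)$ transforms under this group by $\nu^l$. Hence $F(\tau/l)$ transforms under it by $\xi=\chi_{-4}^k\nu^{li}$, which is a character of all of $\Gamma$.

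Let $\Gamma'=\mathrm{diag}(D,1)\,\Gamma_1(N)\,\mathrm{diag}(D,1)^{-1}\subset\Gamma_1(4)$. By the first paragraph, $\xi$ is trivial on $\Gamma'$. The double coset definition of $T_l$ \cite[\S5.2]{DS} gives
\[
F'=\frac1l\sum_\gamma F(\tau/l)\big|_k\gamma
=\frac1l\sum_\gamma\xi(\gamma)^{-1}F(\tau/l)\big|_k\gamma,
\]
where $\gamma$ runs over representatives of the $l+1$ cosets in $(\Gamma'\cap\Gamma^0(l))\backslash\Gamma'$. These also represent the $l+1$ cosets in $(\Gamma\cap\Gamma^0(l))\backslash\Gamma$. The last sum therefore transforms under $\Gamma$ by $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Hecke}}
By the two lemmas, $W_{k,D}$ has the stated level and character and is stable under each $T_l$. Also, each generator $f_{k,i}$ is an eigenvector of $T_p$. As in \cite{RosenK2}, we compare the eigenvalues using commutativity.

For each generator with $i>1$ there is a prime $l\nmid2D$ with $l\equiv i\pmod D$ and $a_l(f_{k,i})\ne0$. Indeed, if $D\ne3$, then $i$ is itself an odd prime and we take $l=i$. If $D=3$, the only such generator is $f_{3,2}=q^2-4q^5+\cdots$, and we take $l=5$. Since $li\equiv1\pmod D$, comparing coefficients of $q$ gives
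\begin{equation}\label{eq:Tl}
T_lf_{k,i}=a_l(f_{k,i})f_{k,1}\ne0.
\end{equation}
As $T_p$ commutes with $T_l$, its eigenvalue on $f_{k,i}$ equals its eigenvalue on $f_{k,1}$, namely $a_p(f_{k,1})$.

The commuting operators $T_l$ have a common eigenvector $f\in W_{k,D}$. If $a_1(f)=0$, then $f$ involves some $f_{k,i}$ with $i>1$, and \eqref{eq:Tl} gives $a_1(T_lf)\ne0$. This is impossible, since $T_lf$ is a multiple of $f$. So $f$ can be normalized.\qed

\section{Factoring the length four character sum}\label{sec:factor}

\subsection{A product formula}
For $t\in\F_p$, consider the character sum of the Legendre curve,
\[
L(t)=\sum_u\phi\bigl(u(u-1)(u-t)\bigr)=\sum_y\phi\bigl(y(1-y)(1-ty)\bigr).
\]
The two forms are related by $y=1/u$. Directly from the definition,
\begin{equation}\label{eq:L}
\begin{gathered}
L(0)=L(1)=-1,\qquad L(1/t)=\phi(t)L(t)\quad(t\neq0),\\
\sum_{t\in\F_p}L(t)=0,\qquad \sum_t\chi(t)L(t)=J(\chi,\phi)^2,
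\end{gathered}
\end{equation}
where the last identity follows on replacing $t$ by $ut$. The next lemma is a finite field version of a case of the classical product formula for Legendre functions.

\begin{lemma}\label{lem:product}
For $t\in\F_p^\times$,
\[
L(t)L(-t)=\sum_{\lambda\in\F_p}L(\lambda)\,\phi\bigl((1-\lambda)^2+4t^2\lambda\bigr).
\]
\end{lemma}

\begin{proof}
Write $L(t)$ as a sum over $u\ne0,1$ and $L(-t)$ as a sum over $y\ne1$. Substitute $1-y=c(u-1)/u$ with $c\ne0$, and put $\beta=1-c$ and $\delta=1+t\beta$. This gives
\[
L(t)L(-t)=\sum_{c\ne0}\sum_u\phi\bigl(c\,G_c(u)\bigr),\qquad
G_c(u)=(u-t)(\beta u+c)(\delta u+tc).
\]
Here we may include $u=0$ and $u=1$: the values $\phi(G_c(0))=1$ and $\phi(G_c(1))=\phi(1-t^2)$ do not depend on $c$, and $\sum_c\phi(c)=0$.

We claim that the inner sum is $L(\lambda_c)$, where $\lambda_c=\delta(\beta t+c)/c$. If $\beta\delta\ne0$, put $v=\delta(\beta u+c)/c$. Then
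\[
v-1=\frac{\beta(\delta u+tc)}c,\qquad v-\lambda_c=\frac{\beta\delta(u-t)}c,
\]
so $v(v-1)(v-\lambda_c)=(\beta\delta/c^2)^2\,c\,G_c(u)$, as required. If $\beta=0$, then $\lambda_c=1$ and $c\,G_c(u)=u^2-t^2$. If $\delta=0$, then $\lambda_c=0$ and $c\,G_c(u)=c^2(u-t)(t+1-u)$. In both cases the inner sum is $-1=L(\lambda_c)$.

Finally, $\lambda_c=\lambda$ means
\[
t(1-t)c^2+(\lambda-1+2t^2)c-t(1+t)=0,
\]
with discriminant $\Delta=(1-\lambda)^2+4t^2\lambda$. If $t\ne\pm1$, there are $1+\phi(\Delta)$ nonzero roots $c$. If $t=\pm1$, then $\Delta=(1+\lambda)^2$ and there are $\phi(\Delta)$ nonzero roots. Since $\sum_\lambda L(\lambda)=0$, both cases give the formula.
\end{proof}

\subsection{The two factors}
With $h$ as in \eqref{eq:classical}, define for a character $B$
\begin{equation}\label{eq:S}
S_k(B)=-\sum_{\lambda\ne0,1}B(h(\lambda))\,(-L(\lambda))^{k-2},\qquad k=2,3.
\end{equation}
The following proposition takes the place of McCarthy's transformation \cite{McCarthy}.

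\begin{proposition}\label{prop:factor}
Let $A=\iota_\wp(j/24)$, a character of order $D$. Then
\[
\Omega_{j,\F_p}H_p(\HD_4(j/12);-1;\wp)=\mathcal P(\HD_4(j/12);-1;\wp)
=\bigl(S_2(A)+S_2(\ol A)\bigr)S_3(\ol A).
\]
\end{proposition}

\begin{proof}
Put $R=A^2$, which is nontrivial, and write $\mathcal P$ for the middle term. The first equality is \eqref{eq:H}, since $J(R,\ol R)=-1$. By \eqref{eq:Jacobi}, for every $\chi$,
\[
J(R\chi,\ol R)^2J(\phi\chi,R)^2
=p^{-2}\bigl[\g(R\chi)\g(\ol\chi)\g(\phi\chi)\g(\phi\ol{R\chi})\bigr]^2
=J(R\chi,\phi)^2J(\ol\chi,\phi)^2.
\]
Inserting this into \eqref{eq:P}, and using the last identity of \eqref{eq:L} and orthogonality, we get
\[
\mathcal P=-\sum_tR(t)L(t)L(-t).
\]
Now apply Lemma~\ref{lem:product}. The terms $\lambda=0,1$ vanish after summing over $t$, so
\[
\mathcal P=-\sum_{\lambda\ne0,1}L(\lambda)\sum_tA(t^2)\,\phi\bigl(1+64h(\lambda)t^2\bigr).
\]
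For $s\ne0$ the equation $h(\lambda)=s$ has $1+\phi(1+64s)$ solutions. Hence, for nontrivial $B$,
\begin{equation}\label{eq:S2}
S_2(B)=-\sum_sB(s)\phi(1+64s).
\end{equation}
As $t^2=s$ has $1+\phi(s)$ solutions, the sum over $t$ equals $-\sum_{B\in\{A,A\phi\}}\ol B(h(\lambda))S_2(B)$. Thus
\[
\mathcal P=S_2(A)S_3(\ol A)+S_2(A\phi)S_3(\ol A\phi).
\]

The substitution $\lambda\mapsto1/\lambda$ fixes $h(\lambda)$ and multiplies $L(\lambda)$ by $\phi(\lambda)=\phi(h(\lambda))$. So $S_3(\ol A\phi)=S_3(\ol A)$. The substitution $s\mapsto2^{-12}/s$ in \eqref{eq:S2} gives $S_2(A\phi)=\ol A(2^{12})S_2(\ol A)$. Finally $A(2^{12})=\phi(2)^j=1$, because $8\mid M$ when $j$ is odd.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $k\in\{2,3\}$ and let $i$ be coprime to $D$. There is a semisimple representation $\sigma_{k,i}$ of $G(M)$ of dimension $k-1$, unramified outside $M\ell$, with
\[
\Tr\sigma_{k,i}(\Frob_\wp)=S_k(\iota_\wp(i/D))\qquad(p\ne\ell).
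\]
Every character $B$ of order $D$ satisfies $|S_k(B)|\le(k-1)p^{(k-1)/2}$.
\end{lemma}

\begin{proof}
Let $B=\iota_\wp(i/D)$. Then
\[
S_2(B)=-\ol B(16)J(B,\ol B^2),\qquad
S_3(B)=\ol B(16)\,\mathcal P\left(\left\{\left\{\tfrac12,\tfrac12,\tfrac iD\right\},\left\{1,1,1-\tfrac iD\right\}\right\};1;\wp\right).
\]
For the second identity, put $(x_1,x_2,x_3)=(y,1/(\lambda y),\lambda)$ in \eqref{eq:P}. The datum is primitive because $D>2$. By Kummer theory, $\wp\mapsto\ol B(16)$ is a finite order character of $G(M)$ unramified outside $M$. Now apply Theorems~\ref{thm:Weil} and~\ref{thm:Katz}.
\end{proof}

\section{Congruences and the proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A congruence modulo \texorpdfstring{$p$}{p}}
We expand one differential in two local parameters, an idea used by Stienstra and Beukers \cite{SB} and in \cite{HMM1}. Modulo $p$, this needs only the invariance of the residue. The passage from $\wp$ to $p$ through conjugate data follows \cite[\S4.4]{HMM2}.

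\begin{proposition}\label{prop:cong}
For every character $B$ of $\F_p^\times$ of order $D$,
\[
S_2(B)+S_2(\ol B)\equiv a_p(f_{2,D}^\sharp),\qquad
S_3(B)\equiv a_p(f_{3,D}^\sharp)\pmod{p\,\Z[\zeta_M]}.
\]
\end{proposition}

\begin{proof}
Since $p$ is unramified, it is enough to work modulo each $\wp$ above $p$. Write $B=\iota_\wp(-a)$, with $a=i/D$ and $b$ as in \eqref{eq:F}. Set
\[
m=(p-1)a,\qquad m'=(p-1)(1-b),\qquad d=(p-1)/2.
\]
If $a<1/2$, then $m'=2m$. If $a>1/2$, then $m'=2m-(p-1)<m$. In both cases $0<m'<m+d$. Put
\[
\Theta_p(\lambda)=\sum_{n=0}^d\binom dn^2\lambda^n,\qquad
P_k(\lambda)=(1-\lambda)^{m'}\Theta_p(\lambda)^{k-2}.
\]
We write $[X^n]$ for the coefficient of $X^n$.

We start with the character sum. Recall that $\sum_{y\in\F_p^\times}y^n$ is $-1$ if $p-1$ divides $n$ and is $0$ otherwise. As $d$ is even, Euler's criterion gives the familiar formula for the Hasse invariant,
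\[
-L(\lambda)\equiv[y^{d}]\,(1-y)^d(1-\lambda y)^d=\Theta_p(\lambda)\pmod p.
\]
Since $m'\equiv2m\pmod{p-1}$, $P_k(1)=0$, and $\deg P_k<m+p-1$, it follows that
\begin{equation}\label{eq:Scong}
S_k(B)\equiv-16^m\sum_{\lambda\in\F_p^\times}\lambda^{-m}P_k(\lambda)
\equiv16^m[\lambda^m]P_k\pmod\wp.
\end{equation}
If $k=2$ and $a>1/2$, the right side is $0$, because $m'<m$.

In all other cases $f_{k,i}\in W_{k,D}$. As $i<p$, Theorem~\ref{thm:Hecke} shows that $a_p(f_{k,D}^\sharp)=a_{pi}(f_{k,i})$, which is the coefficient of $q^{pa}$ in $F_{k,i}$. Change to the parameter $x=\lambda/16\in q+q^2\Z[[q]]$. By \eqref{eq:classical},
\[
a_p(f_{k,D}^\sharp)=\operatorname*{Res}_{q=0}\,q^{-pa}F_{k,i}\frac{dq}q
=[x^m]\,(x/q)^{pa}(1-\lambda)^{b-1}\Theta^{k-2}.
\]
Because $m<p$, we may compute modulo $(p,x^p)$. There the $p$th power of any element of $1+x\Z_{(p)}[[x]]$ is $1$. Hence
\[
(x/q)^{pa}\equiv1,\qquad
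(1-\lambda)^{b-1}=(1-\lambda)^{m'}(1-\lambda)^{p(b-1)}\equiv(1-\lambda)^{m'}.
\]
Also $\Theta\equiv\Theta_p(\lambda)$, since $\binom{-1/2}n\equiv\binom dn\pmod p$ for $n<p$. Therefore
\[
a_p(f_{k,D}^\sharp)\equiv16^m[\lambda^m]P_k\equiv S_k(B)\pmod\wp.
\]
This settles $k=3$. For $k=2$, replacing $B$ by $\ol B$ replaces $a$ by $1-a$. So one of $S_2(B)$ and $S_2(\ol B)$ is congruent to $a_p(f_{2,D}^\sharp)$, and the other to $0$.
\end{proof}

\subsection{From congruences to equalities}

\begin{lemma}\label{lem:rigid}
Let $\rho$ and $\sigma$ be semisimple representations of $G(M)$ of the same dimension, unramified almost everywhere. Suppose that $\Tr\rho-\Tr\sigma$ takes only finitely many values on the unramified elements $\Frob_\wp$, and that no irreducible constituent of $\rho$ has finite image. Then $\rho\simeq\sigma$.
\end{lemma}

\begin{proof}
By Chebotarev's theorem and continuity, $\Tr\rho-\Tr\sigma$ takes finitely many values on all of $G(M)$. It is thus a locally constant class function, and it factors through a finite quotient of $G(M)$. So it is a linear combination of characters of irreducible representations with finite image. Characters of non-isomorphic irreducible representations of any group are linearly independent. Hence every irreducible representation with infinite image has the same multiplicity in $\rho$ as in $\sigma$. It follows that $\rho$ embeds in $\sigma$, and the dimensions agree.
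\end{proof}

\begin{proposition}\label{prop:equal}
For every prime $p\equiv1\pmod M$ and every character $B$ of $\F_p^\times$ of order $D$,
\[
S_2(B)+S_2(\ol B)=a_p(f_{2,D}^\sharp),\qquad S_3(B)=a_p(f_{3,D}^\sharp).
\]
\end{proposition}

\begin{proof}
Take $\ell=2$, so that all our representations are unramified at every $\wp$. Fix $i$ coprime to $D$, and let $B=\iota_\wp(i/D)$ vary with $\wp$. By Proposition~\ref{prop:cong}, the numbers
\[
E_2(\wp)=\frac{a_p(f_{2,D}^\sharp)-S_2(B)-S_2(\ol B)}p,\qquad
E_3(\wp)=\frac{a_p(f_{3,D}^\sharp)-S_3(B)}p
\]
lie in $\Z[\zeta_M]$. Their Galois conjugates arise by replacing $B$ with other characters of order $D$. By Lemma~\ref{lem:sigma} and Theorem~\ref{thm:Deligne}, these conjugates have absolute value at most $4/\sqrt p$ and $4$, respectively.

Thus $E_2(\wp)=0$ for $p\ge17$, as in \cite[\S4.4]{HMM2} and \cite{RosenK1}. Consequently $\rho_{f_{2,D}^\sharp}|_{G(M)}\simeq\sigma_{2,i}\oplus\sigma_{2,-i}$, and taking traces gives $E_2(\wp)=0$ for every $\wp$.

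The numbers $E_3(\wp)$ lie in a finite set, because $\Z[\zeta_M]$ has only finitely many elements whose conjugates all have absolute value at most $4$. Let $\epsilon$ be the cyclotomic character, so that $\epsilon(\Frob_\wp)=1/p$, and put
\[
\rho=\epsilon\otimes\rho_{f_{3,D}^\sharp}|_{G(M)},\qquad \sigma=\epsilon\otimes\sigma_{3,i}.
\]
Then $E_3(\wp)=(\Tr\rho-\Tr\sigma)(\Frob_\wp)$. By Lemma~\ref{lem:rigid}, it remains to show that $\rho$ has no constituent with finite image.

By \eqref{eq:Fw}, $F_{3,1}=\eta(\tau)^{4-e}\eta(2\tau)^{6+e}\eta(4\tau)^{-4}$. So if $(p-1)/D\le4$, then $a_p(f_{3,D}^\sharp)=a_p(f_{3,1})$ is the coefficient of $q^{(p-1)/D}$ in
\[
(1-q)^{4-e}(1-q^2)^{10}(1-q^3)^{4-e}(1-q^4)^6.
\]
This gives the following values, each at a prime $p\equiv1\pmod M$:
\[
\begin{array}{c|cccccc}
D&3&4&6&8&12&24\\ \hline
p&13&5&13&17&13&73\\
a_p(f_{3,D}^\sharp)&-10&2&-10&-10&-2&26
\end{array}
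\]
At the listed prime, $\rho(\Frob_\wp)$ has determinant $1$, since the character in Theorem~\ref{thm:Hecke} is trivial at primes $p\equiv1\pmod M$. Its trace $a_p(f_{3,D}^\sharp)/p$ is not an algebraic integer. So neither eigenvalue is a root of unity, and no constituent of $\rho$ has finite image. Hence $\rho\simeq\sigma$, and $E_3(\wp)=0$ for every $\wp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Propositions~\ref{prop:factor} and~\ref{prop:equal} give
\[
\Omega_{j,\F_p}H_p(\HD_4(j/12);-1;\wp)=\mathcal P(\HD_4(j/12);-1;\wp)
=a_p(f_{2,D}^\sharp)\,a_p(f_{3,D}^\sharp)
\]
for every $\wp$. This is \eqref{eq:main}. Now let $\ell$ be arbitrary, and put $\chi_{D,1}=\sigma_{2,1}$ and $\chi_{D,2}=\sigma_{2,-1}$. By Proposition~\ref{prop:equal}, their sum is $\rho_{f_{2,D}^\sharp}|_{G(M)}$. The representations in \eqref{eq:mainrep} are semisimple and have equal traces at every $\Frob_\wp$ with $p\ne\ell$, so they are isomorphic.

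Automorphy now follows from two standard cases of functoriality. The field $\Q(\zeta_M)$ is reached from $\Q$ by quadratic extensions, so base change \cite{Langlands} attaches to $\rho_{f_{3,D}^\sharp}|_{G(M)}$ an automorphic representation $\pi$ of $\mathrm{GL}_2$ over $\Q(\zeta_M)$. The characters $\chi_{D,1}$ and $\chi_{D,2}$ come from Hecke characters by Theorem~\ref{thm:Weil}. Thus \eqref{eq:mainrep} corresponds to the isobaric sum $(\pi\otimes\chi_{D,1})\boxplus(\pi\otimes\chi_{D,2})$. Its extension $\rho_{f_{2,D}^\sharp}\otimes\rho_{f_{3,D}^\sharp}$ to $G_\Q$ is automorphic as well, because the Rankin--Selberg product of two cusp forms on $\mathrm{GL}_2$ is automorphic on $\mathrm{GL}_4$ \cite{Ramakrishnan}.\qed

\end{document}
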